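# Nematic - Isotropic Transition in Porous Media - a Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice model of Venu, Sastry and Murthy, in which a porous matrix is represented by a fraction $p$ of molecules frozen in random orientations. For sufficiently elongated molecules and sufficiently large pores, we prove that the three-dimensional model keeps a first order transition in the thermodynamic limit. Its enthalpy is nearly that of the bulk. The relative depression of the transition temperature is asymptotically equal to $p$, and hence inversely proportional to the pore size.

---

A liquid crystal held in a random network of pores is one of the simplest systems in which quenched disorder competes with a first order transition. The pore walls favour the isotropic phase in some places more than in others, and they also pull the director in random directions. In experiments the transition temperature $T_{\rm NI}$ falls and the transition weakens as the pores shrink [1].

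This letter asks whether any discontinuity survives in the thermodynamic limit, and by how much $T_{\rm NI}$ is lowered.

Lattice models with quenched sites have mostly been studied by simulation [2-5]. Venu, Sastry and Murthy [4] related the number of such sites to the pore size. On lattices of up to $22^3$ sites they found a depressed $T_{\rm NI}$, and first order scaling for their largest pores. Fish and Vink [5] later found a sharp transition for a narrow potential well and none for a broad one. The heuristic argument of Imry and Wortis [6] and a replica calculation [7] both allow a discontinuity at weak disorder.

On the rigorous side, van Enter and Shlosman [8] proved that narrow wells give a first order transition in the bulk. They use reflection positivity, which quenched sites destroy. Aizenman and Wehr [9] proved that disorder removes the discontinuity in two dimensions, and that random fields prevent the breaking of a continuous symmetry up to four. The method of Ding and Zhuang [10], generalized in [11], gives coexistence in three dimensions for finitely many phases related by a symmetry. Here the two phases are unrelated, and one of them has a continuum of orientations to which the disorder couples. We know of no earlier proof of a latent heat in this situation.

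The model is that of [4]. Each site of a periodic cubic lattice of volume $V$ carries a molecular axis $u_x$. Put $\sigma_x=u_xu_x^{T}/\sqrt2\in\mathbb R^6$, so that $|\sigma_x-\sigma_y|=\sin\vartheta$, where $\vartheta$ is the angle between the axes. For a bond $e=(x,y)$ put $z_e=\sigma_y-\sigma_x$. Up to the unit and zero of energy, the angular Berne-Pechukas potential $-(1-\chi^2\cos^2\vartheta)^{-1/2}$ gives the Hamiltonian $-W$, where

$$W=\sum_e w(z_e),\qquad w(z)=(1+|z|^2/a^2)^{-1/2},\qquad a^2=\chi^{-2}-1. \tag{1}$$

Long molecules have small $a$. Each site is independently, with probability $p$, a *pin*, whose spin is frozen at a uniformly distributed value. For pore size $L_p$ and molecular volume $v$, the prescription of [4] is

$$p=(v/36\pi)^{1/3}/L_p. \tag{2}$$

Let $Z=\int e^{\beta W}\prod d\sigma_x$, with $d\sigma$ the uniform probability measure. Let $f_p(\beta)=\lim V^{-1}\mathbb E\log Z$, where $\mathbb E$ is the disorder average. Fixing the number of pins gives the same limit. The function $f_p$ is convex, and $f_p'\in[0,3]$ is minus the energy per site.

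**Theorem.** *For every $\eta>0$ there is $a_0>0$, and for every $a<a_0$ there is $p_0>0$, with the following property. For $0\le p<p_0$ there is an inverse temperature $\beta_p$ such that*

$$f_p'(\beta_p-)\le\eta,\qquad f_p'(\beta_p+)\ge3-\eta, \tag{3}$$

$$\left|\frac{T_{\rm NI}(L_p)}{T_{\rm NI}({\rm bulk})}-(1-p)\right|=\left|\frac{\beta_0}{\beta_p}-(1-p)\right|\le\eta p. \tag{4}$$

The proof has three stages. We first collect estimates for the bulk. We then find the free energy cost of the pins in each phase, which fixes the shift. Lastly we prove that the transition is sharp. The main step there is to show that the nematic phase can be cut along a surface, with a prescribed director on the cut, at a cost far below that of a nematic-isotropic interface.

Put $b=\frac23\log(1/a)$, so that $a^2=e^{-3b}$. Given $\eta$, we choose $\theta,\delta,\varepsilon,a,1/\ell,p$ in this order, each sufficiently small, and let $V\to\infty$ last. Constants $C,c$ are absolute unless they carry a subscript. We put $\varepsilon_1=\varepsilon^{1/200}$, and write $\bar\varepsilon$ for any bound that tends to zero with $\varepsilon$ at fixed $\theta,\delta$. The symbols $P$ and $\langle\cdot\rangle$ refer to the bulk Gibbs measure on the torus. A cap of radius $r$ in spin space has measure between $r^2/2$ and $r^2$. The first two derivatives of $w$ are bounded by $C/a$ and $C/a^2$.

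We use four standard facts.

(i) *Chessboard estimate* [12]. The joint probability of events in distinct unit cubes is at most the product of their norms. The norm of an event is the $V$-th root of the probability that it occurs, suitably reflected, in every cube.

(ii) *Variational principle* [13]. Periodic Gibbs states $\nu$ have zero specific relative entropy with respect to $P$. Hence, if $\langle\exp\lambda\sum_{i\le k} g_i\rangle\le e^{Ak}$ for the translates $g_i$ of a bounded local function along a sparse sublattice, then $\nu(g)\le A/\lambda$. Conversely, suppose the spatial mean of $g$ is at most $q>0$ in every periodic Gibbs state. Then its average over a large cube exceeds $2q$ with probability exponentially small in the volume, uniformly in the boundary condition.

(iii) *Lattice geometry.* In $\mathbb Z^3$ or in a box, a minimal set separating two sites is connected, diagonal contacts being allowed. So is the exterior boundary of a finite connected set [14]. At most $C^n$ connected sets of size $n$ contain a given site. If $X$ fills at most half a cube, its boundary within the cube is at least $c|X|^{2/3}$, and at least $c$ times its whole boundary.

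(iv) *Shearer's inequality* [15]. Let $\mathcal D$ denote relative entropy with respect to $\prod d\sigma_x$. The average of $\mathcal D(\mu|_X)$ over the translates of $X$ is at most $(|X|/V)\mathcal D(\mu)$.

We begin with the bulk, following [8] but keeping track of the exponents. A bond is *short* if $|z_e|\le a/\varepsilon$ and *long* otherwise. Long bonds have $w\le\varepsilon$. A site is *isolated* if its six bonds are long, *mixed* if it has bonds of both kinds, and *ordered* if $|z_e|\le\varepsilon a$ on all six. It is *irregular* if it is neither isolated nor ordered. For $b/2\le\beta\le2b$ and every set $S$,

$$P(\text{all of }S\text{ mixed})\le e^{-(1/2-C\varepsilon)\beta|S|},\qquad P(\text{all of }S\text{ irregular})\le e^{-c\varepsilon^2b|S|}. \tag{5}$$

To prove this, note that $Z^{1/V}\ge\max(1,\,ce^{3\beta}a^2/\beta)$, the second bound coming from a cap of radius $a/\sqrt\beta$. Consider a unit cube with $m$ prescribed short bonds, which touch $k$ vertices. After reflection the short bonds form closed lines. Integrating along a spanning forest bounds the weight per site by $e^{\beta m/4+3\varepsilon\beta}(a/\varepsilon)^{k/4}$. The norm is therefore at most

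$$C_\varepsilon\beta\,\exp[-\beta(3k-2m)/8+3\varepsilon\beta].$$

Now $3k-2m$ is at least the number of vertices having both kinds of bond within the cube. A mixed site is such a vertex in at least four of its eight cubes. Summing over the labellings of the cubes that touch $S$ gives the first bound.

A cube with only short bonds, one of which has $|z_e|>\varepsilon a$, has norm at most $C_\varepsilon\beta e^{-\beta\varepsilon^2/12}$. Every irregular site lies in such a cube or in one with both kinds of bond. This gives the second bound. Since the norms of all labellings sum to at least one, we also get $f_0=3(\beta-b)_++O(\varepsilon b)$.

By (ii) with $\lambda\downarrow0$, (5) holds in all periodic Gibbs states. An ordered site and an isolated site are separated by a connected set of mixed sites. Peierls' sum thus shows that $\nu(x\text{ ordered},\,y\text{ isolated})$ tends to zero with $a$, uniformly in $x,y$. In an ergodic state nearly all sites are therefore of one kind, as in [16]. The one-sided derivatives of $f_0$ are attained by ergodic states. Hence $f_0'$ jumps from at most $4\varepsilon$ to at least $3-4\varepsilon$ at some $\beta_0=(1+O(\varepsilon))b$. From now on $\beta=(1+O(\varepsilon))b$.

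We need two geometric consequences of (5). For the first, fix $N=C/\varepsilon^3$, $N'=CN^{3/2}$ and an integer $K\ge N'/\varepsilon^2$. A box of side $K$ is *heavy* if it has at least $N$ irregular sites. Any $k$ disjoint boxes are all heavy with probability at most $e^{-kb/\varepsilon}$.

Call a larger cube *nematic* if in each of its $K$-boxes all but $N'$ sites are ordered. Call it *isotropic* if the same holds with isolated sites. Ordered and isolated sites are never adjacent, so by (iii) a cube without heavy boxes is nematic or isotropic.

For the second, let $\gamma$ run over the clusters of mixed sites in a cube of side $r$. If $\sum|\gamma|^{3/2}\le cr^3$, the complement of each $\gamma$ has a component containing all but $C|\gamma|^{3/2}$ sites. We call the intersection of these components the *sea*. By (iii), either all its sites are isolated or none is. For $k$ disjoint cubes and $t\ge\varepsilon$,

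$$P\Big(\sum|\gamma|^{3/2}\ge tr^3\text{ in each cube}\Big)\le e^{-ct^{2/3}br^2k}. \tag{6}$$

Indeed, put $y=t^{2/3}r^2$ and $\phi(\gamma)=\frac b4\min(|\gamma|,|\gamma|^{3/2}y^{-1/2})$. The event forces $\sum\phi\ge kby/4$. Expanding $\prod[1+(e^{\phi}-1)]$ and using (5) gives $\log\langle e^{\sum\phi}\rangle\le kr^3y^{-1/2}e^{-b/10}\le kby/8$.

The stiffness of the nematic phase is expressed by bounds of the form

$$\Big\langle\exp\sum_e h_e\cdot g(z_e)\Big\rangle\le\exp\Big(\tfrac14B^2\sum_e|h_e|^2\Big). \tag{7}$$

We derive them by the Gaussian domination method of [17], first applied to nematics in [18]. The function $w$ is a mixture of Gaussians $e^{-\lambda|z|^2}$ with density $ae^{-a^2\lambda}(\pi\lambda)^{-1/2}$. Hence $e^{\beta w}=\int e^{-\lambda|z|^2}m(d\lambda)$, where $m$ is positive and dominates $\beta$ times that density.

Take a function $q$ with $q(\lambda)^2\le B^2\lambda$. On each bond, shift the centre of each Gaussian with $\lambda>0$ to $q(\lambda)h_e/2\lambda$. This multiplies its Fourier transform by a phase, so the reflection argument of [17] shows that $Z$ does not increase. Jensen's inequality in $\lambda$ then gives (7) with

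$$g(z)=z\,e^{-\beta w(z)}\int q(\lambda)e^{-\lambda|z|^2}m(d\lambda).$$

Let $\xi_\rho(z)\in[0,1]$ be the share of $e^{\beta w(z)}$ that comes from $\lambda<\rho^{-2}$. This part of $m$ has mass at most $e^{1+\beta w(\rho)}$. Put $\psi_\rho(z)=\int_1^2e^{-t|z|^2/\rho^2}dt$. For fixed $\alpha\in(0,1)$ take $\rho=a^{1-\alpha/4}$ and $J=\lceil4/\alpha\rceil$. Then (7) holds for

$$\begin{aligned}
g_1&=z(1-\xi_{2a}), & B_1&=2a,\\
g_2&=z\,[1-\xi_\rho(1-\psi_\rho)^J], & B_2&=C_\alpha a^{1-\alpha/2},\\
g_3&=z, & B_3&=C(ab)^{-1/2}.
\end{aligned} \tag{8}$$

For $g_1$, $q$ is an indicator function. For $g_2$, note that $e^{\beta w}\xi_\rho[1-(1-\psi_\rho)^J]$ is a signed Gaussian mixture. Its density is at most $C_\alpha\rho^2$ and is supported in $[\rho^{-2},(2J+1)\rho^{-2}]$, where $m$ has density at least $c_\alpha a\rho$. So $|q|\le C_\alpha\rho/a$ suffices, with $q=0$ below $\rho^{-2}$.

For $g_3$, put $\kappa=cab$ and expand $e^{\kappa|z|^2+\beta w}$ in powers of $1-|z|^2=2\sigma\cdot\sigma'$. The $k$-th coefficient is $\int(\lambda-\kappa)^ke^{\kappa-\lambda}m(d\lambda)/k!$. For $k\ge1$ the range $\lambda<\kappa$ contributes at least $-C\kappa/k!$, and the range $[2,3]$ at least $c'ab/k!$. All coefficients are thus nonnegative when $c$ is small. So $e^{\beta w}$ is $e^{-\kappa|z|^2}$ times a positive definite kernel, and we shift the Gaussian factor alone.

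To apply (7), we write the difference of the mean spins of two nearby cubes, with sides of order $r$, as $\sum h_ez_e$. Averaging over lattice paths gives such a *flow* with $|h_e|\le C/r^2$ on $Cr^3$ bonds.

We come now to the transition temperature. Define

$$\beta^-=\sup\{\beta:f_p'(\beta)\le\delta\},\qquad\beta^+=\inf\{\beta:f_p'(\beta)\ge3-\delta\}.$$

Since $|f_p-f_0|\le Cbp$, both tend to $\beta_0$ with $p$. We claim that

$$f_p-f_0=O(\delta)\,bp\ \ (\beta\le\beta_0),\qquad f_p-f_0=-(3+O(\delta))\,bp\ \ (\beta\ge\beta^+). \tag{9}$$

By continuity it suffices to treat points of differentiability. Jensen's inequality gives $f_p\le f_0$.

For the lower bounds, release adjacent pins, at a cost $O(bp^2)$ per site, and delete the bonds of the others. Deletion lowers $Z$, and leaves the bulk partition function times $\langle\prod\zeta_x^{-1}\rangle$. Here

$$\zeta_x=\int\exp\Big[\beta\sum_{y\sim x}w(\sigma-\sigma_y)\Big]d\sigma\le e^{6\varepsilon\beta}+6(a/\varepsilon)^2e^{6\beta}\le e^{(3+C\varepsilon)b}.$$

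Jensen's inequality now gives $f_p-f_0\ge-(3+C\varepsilon)bp$. For $\beta<\beta_0$ a site is isolated with probability at least $1-C\varepsilon$. Its conditional probability of being isolated is at most $e^{6\varepsilon\beta}/\zeta_x$. Hence $\langle\log\zeta_x\rangle\le C\varepsilon b$, which completes the first half of (9).

For $\beta>\beta^+$, configurations with $W\ge(3-2\delta)V$ dominate. Replace each of the $n\simeq pV$ pins by a free spin confined to a cap of radius $\varepsilon a$ about its frozen value. This costs $e^{(3+C\varepsilon)bn}$. It remains to prove that, for typical disorder,

$$P\big(\text{all these spins lie in their caps},\ W\ge(3-3\delta)V\big)\le e^{-(6-C\delta)bn}. \tag{10}$$

We must show that the pins can neither melt their surroundings nor turn the director towards themselves. Cut the torus into tiles of side $D\simeq(\varepsilon p)^{-1/3}$. By the law of large numbers, we may ignore a fraction $\delta$ of the tiles and pins and assume the following. Each tile has between $1/2\varepsilon$ and $2/\varepsilon$ pins, at distance at least $\sqrt D$ from one another and from its boundary. No ball of radius $3\delta$ holds more than a fraction $C\delta$ of their frozen values.

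Surround each pin by a cube of side $r\simeq\varepsilon^{-1/2}/a$. Each of the following four events has probability at most $e^{-6bn}$ and may be discarded.

(a) More than $\delta n$ of these cubes contain a heavy box. The probability is at most $2^n(r^3e^{-b/\varepsilon})^{\delta n}$.

(b) For $k\ge\delta n$ pins, the mean spins of cube and tile differ by more than $\delta$. Flows through cubes of doubling size have total $\sum|h_e|^2\le Ck/r$, the cross terms vanishing as $p\to0$. So (7) with $g_3$ gives the bound $C^n\exp(-c\delta^2\varepsilon^{-1/2}bk)$.

(c) More than a fraction $\delta$ of the tiles have $\sum|\gamma|^{3/2}\ge\delta D^3$, or a cluster larger than $D^{1/4}$. Here (5) and (6) apply.

(d) More than $\delta n$ pins have a cluster $\gamma$ with $cK^{2/3}\le|\gamma|\le D^{1/4}$ within distance $C|\gamma|^{3/2}$. Different pins need different clusters, so (5) gives a factor $e^{-b/\varepsilon}$ for each.

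Outside (c), the condition on $W$ forces the sea to be non-isolated in all but a fraction $C\delta$ of the tiles. In such a tile, an isotropic cube has a line of $K$ isolated sites near its pin. Some cluster must cut this line off from the sea, and that cluster is of the kind in (d). Thus all but $C\delta n$ pins $x$ have a nematic cube whose mean spin is farther than $\delta$ from $\sigma_x$.

In each $K$-box of a nematic cube, all but $N'$ lattice planes in each direction consist of ordered sites. These *clean* planes intersect, cover all but a fraction $\varepsilon$ of the box, and meet those of overlapping boxes. Their spins are therefore within $C\varepsilon a(r+K)+C\varepsilon\le C\varepsilon^{1/2}$ of the mean. Consequently $x$ is not joined to them by short bonds within the $K$-box centred at $x$. There are two cases.

If $x$ is isolated, each of the six axial rays from $x$ contains a mixed site within that box. Moreover, given the other spins and the isolation of $x$, the cap has probability at most $Ce^{6\varepsilon\beta}a^2$.

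If $x$ has a short bond to $x'$, there are ten disjoint axial rays from the pair. On each, the first site joined to the clean planes is mixed. On each of the two rays along $xx'$, the last site before the first long bond is mixed as well. This makes twelve mixed sites.

By (5), either case costs $e^{-(6-C\varepsilon)b}$ per pin, jointly over the pins. The $C_\varepsilon^n$ choices of cases and positions are negligible. This proves (10) and (9).

We turn to the order of the transition, for which we must show that $\beta^-=\beta^+$. Let $R$ be a power of two of order $a^{-3}$, and tile space by closed *cells* of side $R$. Their faces are called *patches*. Given a patch, let $\mathcal N$ be the event that the concentric cube of side $5R$ is nematic. In every periodic bulk Gibbs state at $\beta_0$, for $x,y$ in the patch,

$$\nu\big(|\sigma_x-\sigma_y|\,1_{\mathcal N}\big)\le Ca\,|x-y|^{0.45}. \tag{11}$$

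What matters is that the exponent is below $1/2$.

To prove (11), consider a bond with $|z_e|>3a/\varepsilon$. Each of its four plaquettes contains another long bond, so six nearby sites touch long bonds. If none of them is isolated, they are mixed. If one is isolated, then on $\mathcal N$ its six rays contain mixed sites within distance $N'+1$. By (5), such a bond occurs together with $\mathcal N$ with probability at most $a^{1.9}$.

Likewise, on $\mathcal N$ a bond with $|z_e|>\varepsilon a$ has an irregular site within distance $N'+1$. For $|z|\le\varepsilon a$ we have $\xi_{2a}\le e^{-b/2}$. So there is $\alpha=\alpha(\varepsilon)\in(0,1/2)$ with

$$\nu(|z_e-g_1(z_e)|1_{\mathcal N})\le a^{1+\alpha},\qquad \nu(|z_e-g_2(z_e)|1_{\mathcal N})\le2a^{1.9}.$$

The second bound uses $1-\psi_\rho\le2|z|^2/\rho^2$. By (7) and (ii), a flow on scale $r$ has $\nu|\sum h_eg_i(z_e)|\le CB_ir^{-1/2}$. Therefore

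$$\nu\Big(\Big|\sum h_ez_e\Big|1_{\mathcal N}\Big)\le C\min\big\{ar^{-1/2}+a^{1+\alpha}r,\ \ B_2r^{-1/2}+a^{1.9}r,\ \ (ar)^{-1/2}\big\}.$$

Use the first entry for $r\le a^{-\alpha}$, the second up to $r=a^{-1.6}$, and the third beyond. Each is at most $Car^{0.45}$ in its range. Summing over dyadic cubes at $x$ and $y$ proves (11).

Subdivide a patch into dyadic squares $S$, with sides $r_S$ from $R$ down to $r_0\simeq\varepsilon^{-1/2}$. Let $S'$ be the parent of $S$, and $S(x)$ the smallest square containing $x$. Fix a direction $n_0$ and an $\varepsilon a$-net in spin space. The patch is *flat* if there are net points $n_S$ such that

$$\sum_x\min\Big(1,\frac{|\sigma_x-n_{S(x)}|}{a}\Big)+\sum_S r_S^{1.525}\,\frac{|n_S-n_{S'}|}{a}\le\varepsilon_1R^2, \tag{12}$$

where $n_{S'}=n_0$ when $S$ is the whole patch. A patch has sign $+$ if it is flat and $\mathcal N$ holds. It has sign $-$ if its $5R$-cube is isotropic. Otherwise it is *neutral*.

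Take $n_S$ nearest to the spin at a corner of $S$. By (5) and (11), the left side of (12) times $1_{\mathcal N}$ has mean at most $C(\varepsilon r_0+r_0^{-0.025})R^2\le C\varepsilon^{1/80}R^2$. A heavy box occurs with probability at most $CR^3e^{-b/\varepsilon}$. Hence $\nu(\text{neutral})\le\varepsilon_1$.

Group the cells into *blocks* of side $\ell$. For a block $j$, consider the patches in the concentric cube of side $3\ell$. The more frequent sign is the sign of the block, and $d_j$ is the fraction of these patches that lack it. At $\beta_0$, for $t\in\{\theta,10\varepsilon_1\}$ and any set $\Gamma$ of blocks,

$$P(d_j>t\text{ for all }j\in\Gamma)\le e^{-ct^{2/3}b\ell^2|\Gamma|}. \tag{13}$$

To see this, keep $c|\Gamma|$ well separated blocks. In each, either more than a fraction $2\varepsilon_1$ of the patches are neutral, or both ordered and isolated sites fill a volume $ct\ell^3$. The first alternative has a cost of order $\ell^3$ by (ii). The second implies $\sum|\gamma|^{3/2}\ge ct\ell^3$, and (6) applies. One alternative holds for at least half the blocks kept, which gives (13).

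A block is *bad* if $d_j>\theta$ and *good* otherwise. Touching good blocks have the same sign.

In the porous system, keep an uncoupled uniform spin at each pin and define the signs as before. For typical disorder, its Gibbs measure has density at most $\exp[C(|\beta-\beta_0|+bp)V]$ with respect to the bulk measure at $\beta_0$. So for $p$ and $|\beta-\beta_0|$ small, (13) shows that the spatial mean of $d_j$ is at most $C\varepsilon_1$, with probability tending to one.

We next learn to cut the system. A $+$ *wall* on a patch fixes its spins at $n_0$, with weight $a^2$ each. A $-$ *wall* deletes its sites and their bonds. Pins on walls are erased. Changing a site between free, pinned, fixed and deleted alters a partition function by a factor of at most $e^{Cb}$.

Let $\Sigma$ be a set of patches of area $|\Sigma|$ with prescribed signs, opposite signs not touching. Call a patch of $\Sigma$ *wrong* if it is prescribed $+$ and is not flat, if it is prescribed $-$ and lacks that sign, or if there is a pin within distance $R$. Let $E$ be an event that depends only on spins farther than $R$ from $\Sigma$. Then

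$$Z(\text{walls};E)\le e^{Cb(\varepsilon|\Sigma|+\#\text{pins on }\Sigma)}\,Z(E), \tag{14}$$

$$Z(\text{wrong area}\le y;E)\le e^{Cb(y+\varepsilon_1|\Sigma|)}\,Z(\text{walls};E). \tag{15}$$

The proofs allow bond-dependent $\beta\in[0,2b]$. For (14), restore the deleted bonds and let each fixed spin range over a cap of radius $\varepsilon a$.

For (15), sum over the set of wrong patches and alter these site by site. Deleting a patch of sign $-$ costs $e^{C\varepsilon bR^2}$. On a flat patch, sum over the $\exp(CbR^2/r_0^2)$ choices of $(n_S)$. Let its *core* consist of the sites at distance at least $r_S^{0.95}$ from the edge of every square $S$ containing them. The core misses a fraction $Cr_0^{-0.05}$ of the patch.

Fix each core spin at $n_{S(x)}$, with weight $a^2$. By (12) this changes $\beta W$ by at most $C\varepsilon_1bR^2$. The allowed values of the core spins had measure at most $2^{R^2}a^{2(|{\rm core}|-\varepsilon_1R^2)}$, so the total cost is $e^{C\varepsilon_1bR^2}$. Having done this on all patches, drop every constraint except $E$.

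Now rotate the fixed spins of each square from $n_S$ to $n_{S'}$, taking the smallest squares first. Let $Y(t)$ be the logarithm of the partition function when the fixed spins of one square, of side $r$, are turned through an angle $t$ about a given axis.

As in the spin wave arguments of [9,19], turn the free spin at $x$ through $t\varphi(x)$. Here $\varphi=1$ on the part of the square at distance at least $r^{0.95}$ from its edge, and $\varphi$ falls linearly to zero over a distance $r^{0.95}/4$ in space. Its support contains no pin and no other fixed spin. Since $\sum|\nabla\varphi|^2\le Cr^{1.05}$,

$$Y''\ge-Cba^{-2}r^{1.05},\qquad \max Y-\min Y\le Cbr^2.$$

A function on the line with $Y''\ge-A$ and oscillation $O$ satisfies $|Y'|\le\sqrt{2AO}$. So the rotation changes $Y$ by at most $Cbr^{1.525}|n_S-n_{S'}|/a$. By (12) these changes add up to at most $C\varepsilon_1bR^2$. Fixing the sites outside the core one by one completes the proof of (15).

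A *region* $A$ is a union of cells, with volume $|A|$, boundary area $|\partial A|$ and interior sites $A^\circ$. Retaining the pins in $A^\circ$, define

$$\begin{aligned}
\Phi^-(A)&=\log\int e^{\beta\sum_{e\subset A^\circ}w}\prod_{A^\circ}d\sigma_x,\\
\Phi^+(A)&=|A|\log(a^2e^{3\beta})+\log\int e^{\beta\sum_e(w-1)}\prod_{A^\circ}a^{-2}d\sigma_x,
\end{aligned} \tag{16}$$

where in the second line $\sigma=n_0$ off $A^\circ$. With a wall of sign $s$ on $\partial A$, the logarithm of the torus partition function is exactly $\Phi^s(A)+\Phi^s(A^c)$.

Let $U$ be the thermal and disorder average of $W/V$, and put $U^+=3$, $U^-=0$. For $p$ and $|\beta-\beta_0|$ small, every region in the torus satisfies

$$\mathbb E\Phi^s(A)\ge\frac{|A|}{V}\,\mathbb E\log Z-C\big(|U-U^s|+\varepsilon_1\big)b\,|\partial A|. \tag{17}$$

For $s=+$, let $X$ be the set of sites of $A$ and $k\le C|\partial A|$ the number of bonds leaving it. Give $X$ free boundary conditions, and penalize the wrong area $y$ on $\partial A$ by $e^{-Cby}$. Use the restriction of the torus measure as a trial state. By (iv) and lattice symmetry, the mean logarithm of this partition function is at least

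$$(|X|/V)\,\mathbb E\log Z-\beta Uk/6-C(3-U+\varepsilon_1)b|\partial A|.$$

Indeed a patch is neutral with probability at most $C\varepsilon_1$, has sign $-$ with probability at most $C(3-U)$, and is near a pin with probability at most $CpR^3$. By (15), the same logarithm is at most

$$\Phi^+(A)+(|X|-|A|)\log(a^2e^{3\beta})-\beta k/2+C\varepsilon_1b|\partial A|.$$

Since $\log(a^2e^{3\beta})=O(\varepsilon b)$, (17) follows. For $s=-$, use the trial state directly on $A^\circ$, together with $V^{-1}\mathbb E\log Z=O(\varepsilon b)$.

Suppose now that $\Delta=\beta^+-\beta^->0$. Choose a multiple $L$ of $\ell$ with $\delta b\le\Delta L\le2\delta b$. Then $L/\ell\to\infty$ as $p\to0$. As in Pirogov-Sinai theory [20], both phases will behave as stable ones below this length.

Fix $\beta\in[\beta^-,\beta^+]$ and write $f=f_p(\beta)$. Cut the torus by a grid into cubes $Q$ of side $L$, allowing the $L/\ell$ diagonal shifts of the grid by whole blocks. Blocks touching the grid form the *rim*. For a multiple $t$ of $R$ in $[2\ell,3\ell)$, let $Q'$ be what remains of $Q$ when the $t$-neighbourhood of the rim is removed. Neighbourhoods are taken in the maximum norm.

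To control the disorder we use the conditional free energies of [9]. For $H=\log Z$ or $H=\Phi^\pm(Q')$ and a set of sites $X$, put $G(X)=\mathbb E[H\mid\text{disorder in }X]-\mathbb EH$. For the finitely many $H$ used below, there is a variable $Y_Q\ge0$ of mean at most one such that

$$|G(A^\circ)|+bR^2\,\#\{\text{pins in }\mathcal C\}\le|\mathcal C|+Y_Q. \tag{18}$$

This holds for every connected set $\mathcal C$ of blocks of $Q$ that contains its rim, and every region $A\subset Q$ with boundary in $\mathcal C$. Here $|\mathcal C|$ counts blocks.

The proof is the coarse graining of Fisher, Fröhlich and Spencer [21], also used in [10]. Revealing one site changes the conditional expectation by a centred variable $\zeta$ with $|\zeta|\le Cb(p+1_{\rm pin})$. Thus $\mathbb Ee^{\lambda\zeta}\le e^{\tau\lambda^2}$ with $\tau=Cb^2/\log(1/p)$. This follows by expanding to second order when $Cb|\lambda|\le\frac12\log(1/p)$, and from the uniform bound otherwise. So $G(X)-G(X')$ is sub-Gaussian with variance $C\tau|X\triangle X'|$.

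Let $\mathcal C$ have $n$ sites, and let $X_r$ be the union of the dyadic $r$-cubes at least half filled by $X=A^\circ$. By (iii), $|X_r\triangle X_{2r}|\le Cnr$, the boundary of $X_r$ has at most $Cn/r^2$ faces, and $X_r$ is empty for $r>C\sqrt n$.

To specify $X_r$, first choose the connected family of at most $C(1+n/r^2)$ cubes of side $r^2$ that meet $\mathcal C$, and then choose the faces near them. There are at most $\exp(Cnr^{-2}\log2r)$ choices. A union bound shows that with probability at least $1-Ce^{-y}$, for all $n$ and $X$,

$$|G(X)|\le C\sum_{r\le C\sqrt n}\big[\tau nr\,(nr^{-2}\log2r+\sqrt n+y)\big]^{1/2}\le C\sqrt\tau\,(n+y^2),$$

the sum being over dyadic $r$. Its convergence is where three dimensions are essential for the disorder. Also $\mathbb E\,p^{-\#\text{pins}}\le2^n$, so a union bound gives $\#\text{pins}\le(Cn+y)/\log(1/p)$ with the same probability. Both coefficients vanish as $p\to0$, which proves (18).

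We can now bound $\Phi^\pm$ for each realization. Apply (17) at points of differentiability just below $\beta^-$ and just above $\beta^+$, where $|U-U^s|\le2\delta$. For $A\subset Q$, moving from there to $\beta$ changes $\Phi^s(A)$ and $f_p|A|$ by at most $C\Delta|A|\le C\delta b|\partial A|$.

By (14), $\Phi^s(A)+\Phi^s(A^c)\le\log Z$ up to the cost of removing the wall. Average this over the disorder outside $A^\circ$, and use (17) for $A^c$. The result is

$$\Phi^s(A)\le f|A|+C\delta b|\partial A|+G(A^\circ). \tag{19}$$

Tiling a torus with copies of $Q'$ and using (14) gives $\mathbb E\Phi^s(Q')\le f|Q'|+C\varepsilon bL^2$. Repeating the preceding argument inside $Q'$ therefore gives, for $A\subset Q'$,

$$\Phi^s(A)\le f|A|+C\delta b\,|\partial(Q'\setminus A)|+C\varepsilon bL^2+G(A^\circ). \tag{20}$$

These bounds make large interfaces rare. Fatten every bad block and every rim block by five blocks in each direction, and call the connected components *contours*. For $1\le M\le L/\ell$, select the contour containing the grid and those of diameter at least $M$ blocks. Let $\Gamma=\Gamma_M$ be the set of bad non-rim blocks in selected contours.

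Call a grid *typical* if the sum of $d_j$ over the blocks within six blocks of it is at most $C\varepsilon_1V/\ell^2L$. By averaging over shifts, a typical grid exists with probability tending to one. We claim that, for a set of realizations of probability at least $1/2$, and with Gibbs probability tending to one,

$$|\Gamma_M|\le\bar\varepsilon\,\frac V{\ell^3}\Big(\frac1{M^2}+\frac\ell L\Big)\quad\text{for all }M\text{ and all typical grids}. \tag{21}$$

Let $\Omega$ be the $t$-neighbourhood of $\Gamma$ and the rim. Then $|\partial\Omega|\le C(\ell^2|\Gamma|+V/L)$.

The blocks along the boundary of any one component of $\Omega^c$ are good and have a common sign. Indeed an unselected contour cannot surround a selected one. A path within the component can therefore bypass each unselected contour along its exterior boundary, which consists of good blocks. Prescribe this sign on that part of $\partial\Omega$. Averaging over $t$ gives a value for which the patches lacking their sign have area at most $C\theta\ell^2|\Gamma|+C\varepsilon_1V/L$.

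Join the selected contours to a network of lines with a mesh of $M$ blocks. In each $Q$ this gives a connected set $\mathcal C$ as in (18). Their total size is at most

$$n_*=C\big(|\Gamma|+V/\ell^2L+V/\ell^3M^2\big).$$

In particular, for given $|\Gamma|$ there are at most $e^{Cn_*}$ choices of $\Gamma$ and of the signs.

Fix the grid, $t$, $\Gamma$ and the signs. Insert walls on $\partial\Omega$ by (15), keeping the event that $\Gamma$ is bad. Inside $\Omega$, erase the pins and replace $\beta$ by $\beta_0$. By (18), these last changes and the pins near the walls cost at most $C(n_*+\sum Y_Q)$ in the exponent.

The partition function now factorizes into the $e^{\Phi^\pm}$ of the complement and a factor $\Xi$ belonging to $\Omega$. The same $\Xi$ occurs in the bulk model at $\beta_0$ with these walls. There we can remove the walls by (14) and apply (13). We bound the other factors from below by (17), with $p=0$ and $\beta\to\beta_0\pm$. This gives

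$$\log\Xi\le f_0(\beta_0)|\Omega|-c\theta^{2/3}b\ell^2|\Gamma|+C\varepsilon_1b|\partial\Omega|+o(V). \tag{22}$$

In each $Q$, let $A_Q$ be the part of $\Omega^c$ carrying the sign $s_Q$ of larger volume, and $A_Q'$ the other part. By (iii), both $|\partial A_Q'|$ and $|\partial(Q'\setminus A_Q)|$ are at most $C\ell^2|\Gamma\cap Q|$. Use (19) for $A_Q'$ and (20) for $A_Q$, and note that $|f-f_0(\beta_0)||\Omega|\le n_*$. The total weight for given $|\Gamma|$ then has logarithm at most

$$fV-\big(c\theta^{2/3}-C\theta-C\delta\big)b\ell^2|\Gamma|+C\varepsilon_1bV/L+Cn_*+C\sum Y_Q+o(V).$$

The bracket is at least $c\theta^{2/3}/2$. By Markov's inequality, $\sum Y_Q\le10V/L^2$ for all shifts at once, with probability at least $0.9$. Since $\log Z=fV+o(V)$ in probability, (21) follows.

Most cubes $Q$ are therefore filled almost entirely by one phase. To see this, take a typical grid and define $A_Q,s_Q$ with $M=L/\ell$. By (21), the complement of $\bigcup A_Q$ has volume at most $\bar\varepsilon V$.

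A block in $A_Q$ has sign $s_Q$ unless it lies in, or is enclosed by, another contour. A contour of $k$ blocks and diameter at most $2M$ encloses at most $CMk$ blocks. So these exceptions number at most

$$C\sum_{M\ {\rm dyadic}}M|\Gamma_M|\le\bar\varepsilon V/\ell^3.$$

The mean of $d_j$ is at most $C\varepsilon_1$. Hence the contributions $W_Q$ of the cubes to $W$ satisfy $\sum_Q|W_Q-U^{s_Q}L^3|\le\bar\varepsilon V$. Also, the patches of the surfaces $\partial Q'$ that lack the sign $s_Q$ have total area at most $\bar\varepsilon V/L$.

On these dominant configurations,

$$\beta W\le\sum_Q\big[\beta^{s_Q}W_Q+(\beta-\beta^{s_Q})U^{s_Q}L^3\big]+\bar\varepsilon\Delta V.$$

Insert a wall of sign $s_Q$ on each $\partial Q'$. Bound the part between the walls by (22) with $\Gamma$ empty. Bound each $\Phi^{s_Q}(Q')$, at inverse temperature $\beta^{s_Q}$, by (20) and (18). Summing over the signs, the grid and $t$, we find

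$$f_p(\beta)\le\max\big\{f_p(\beta^-),\ f_p(\beta^+)-3(\beta^+-\beta)\big\}+\bar\varepsilon\,(\Delta+b/L). \tag{23}$$

Choose $\beta\in[\beta^-,\beta^+]$ so that the two entries of the maximum are equal. On this interval the slope of $f_p$ lies between $\delta$ and $3-\delta$. So $f_p(\beta)$ exceeds the first entry by at least $\delta(\beta-\beta^-)$, and the second by at least $\delta(\beta^+-\beta)$. Since $b/L\le\Delta/\delta$, (23) gives

$$\delta\Delta/2\le\bar\varepsilon\,(1+1/\delta)\,\Delta.$$

This is false for small $\varepsilon$. Hence $\beta^-=\beta^+$, and their common value $\beta_p$ satisfies (3).

Finally, compare (9) at $\min(\beta_0,\beta_p)$ and $\max(\beta_0,\beta_p)$. Between these points $f_p-f_0$ falls by $(3+O(\delta))bp$. Its slope there would be positive if $\beta_p<\beta_0$, and is $-3+O(\delta)$ if $\beta_p>\beta_0$. Thus $\beta_p-\beta_0=(1+O(\delta))bp$, which gives (4) and completes the proof. ∎

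The enthalpy of transition per site is the jump of $f_p'$. By (3) it lies between $3-2\eta$ and $3$ in units of the well depth, both in the bulk and in the porous medium. The relative enthalpy is therefore $1+O(\eta)$.

In conclusion, for long molecules and large pores the model of [4] has a true first order transition, with

$$\frac{T_{\rm NI}(L_p)}{T_{\rm NI}({\rm bulk})}=1-\big(1+O(\eta)\big)\frac{(v/36\pi)^{1/3}}{L_p}.$$

The proof does not require long range nematic order, which the pins are expected to destroy. It gives no useful numerical values of $a_0$ or $p_0$, so it does not cover the parameters simulated in [4]. The crossover to a continuous transition reported there for small pores is not addressed.
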